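\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{geometry}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\debar}{\bar{\partial}}
\newcommand{\E}{\mathscr{E}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\hol}{\mathscr{O}}
\newcommand{\K}{\mathscr{K}}
\newcommand{\Proj}{\mathscr{P}}
\newcommand{\Om}{\widehat{\Omega}}
\newcommand{\pp}{\mathfrak{p}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\pd}{pd}

\title[The $\debar$-equation on a reduced complex space]{A short proof of the Koppelman formula for $(p,q)$-forms on a reduced complex space}
\author{Claude}
\date{Autonomous unpublished manuscript}

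\begin{document}

\begin{abstract}
We give a short proof of Samuelsson Kalm's theorem that integral operators solve the $\debar$-equation for smooth $(p,q)$-forms on a reduced complex space of pure dimension, semi-globally and in the sense of currents. We use a residue current that can be computed in closed form, and we obtain the Koppelman formula across the singular locus as the limit of a formula for $C^1$ forms. The theories of pseudomeromorphic currents, structure forms and Barlet's sheaves are not needed.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $X$ is a reduced complex space of pure dimension $n$. A form on $X_{reg}$ belongs to $\E^{p,q}(X)$ if, near every point of $X$, it is induced by a smooth $(p,q)$-form on a manifold containing $X$. Ambient holomorphic $p$-forms induce in the same manner the sheaf $\Om^p_X$ of strongly holomorphic $p$-forms. Currents on $X$ are dual to the smooth forms with compact support. The complex $(\E_X^{p,\bullet},\debar)$ can fail to be exact at singular points, see \cite{AS}, but there is a homotopy formula once the solutions are allowed to be currents. This is the main result of Samuelsson Kalm's paper \cite{SK}, and our purpose is to prove it more simply.

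\begin{theorem}[{\cite[Theorem~1.1]{SK}}]\label{main}
Suppose that $D\subset\C^N$ is pseudoconvex, that $X\subset D$ is analytic of pure dimension $n$, and that $D'\Subset D$. Put $X'=X\cap D'$. One can find integral operators
\[
\K\colon\E^{p,q}(X)\to\E^{p,q-1}(X'_{reg}),\qquad \Proj\colon\E^{p,0}(X)\to\Om^p(X')
\]
such that every $\K\varphi$ extends to a current on $X'$, and these currents satisfy
\begin{align*}
\varphi&=\K(\debar\varphi)+\Proj\varphi, &&\varphi\in\E^{p,0}(X),\\
\varphi&=\debar\K\varphi+\K(\debar\varphi), &&\varphi\in\E^{p,q}(X),\ q\geq1,
\end{align*}
on all of $X'$.
\end{theorem}

We also recover the further properties of the operators stated in \cite{SK}. The form $\Proj\varphi$ extends holomorphically to $D'$. On $X_{reg}\times X'_{reg}$ the kernel of $\K$ is locally integrable and that of $\Proj$ is smooth. The integrals, as well as the extension of $\K\varphi$, are principal values at the singular locus.

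For $p=0$ the theorem is due to Andersson and Samuelsson \cite{AS}, see also \cite{ASJFA}. It contains Malgrange's theorem \cite{Mal} that a smooth function which is holomorphic on $X_{reg}$ is strongly holomorphic, and the solvability on the regular part of a complete intersection proved by Henkin and Polyakov \cite{HePo}. Projective and non-reduced versions are found in \cite{AProj} and \cite{ALLS}.

The proofs in \cite{AS,SK} begin with the Andersson--Wulcan current \cite{AW1} of a free resolution and show that it comes from an almost semi-meromorphic structure form on $X$. In \cite{SK} this form is further related to Barlet's sheaves through a duality theorem for Coleff--Herrera currents. The Koppelman formula is then established on $X'_{reg}$. A separate argument, \cite[Lemma~6.4]{AS} and \cite[Lemma~5.2 and Proposition~6.1]{SK}, shows that $\debar\K\varphi$ has no residue on $X'_{sing}$. The calculus of pseudomeromorphic currents \cite{AW2,AS} is used at each stage.

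Two changes make these steps unnecessary. First, up to degree $\codim X$ we contract the resolution by holomorphic homotopies instead of minimal inverses. The residue is then computed by one integration in polar coordinates, and linear algebra shows that it sees only the pullback of a form to $X$. Second, we pass to the limit in the sense of currents on the whole of $X'$. The approximating formulas involve only $C^1$ forms and so hold across $X'_{sing}$. Since $\debar$ is continuous on currents, the residue of $\debar\K\varphi$ never has to be examined. All that remains of residue theory is Lemma~\ref{residue}, which we prove directly.

The general plan, to insert a weight built from a free resolution into an ambient Koppelman formula, is that of \cite{AS,ASJFA,SK} and rests on Andersson's formalism \cite{A1,A2}. Lemma~\ref{residue} is a form of the dimension principle of \cite{AW2}, proved by the degree count used in \cite{PTY}. Applying that principle along the diagonal, and along the sets where the resolution drops rank, is an idea from \cite{AW1,AW2,AS}. The homotopies are a standard tool in commutative algebra, cf.\ \cite{EisCI}, and our use of them is akin to L\"ark\"ang's comparison of a resolution with a Koszul complex \cite{Lar}.

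Apart from basic analytic geometry, we use Cartan's Theorems A and B and the embedding theorem for Stein manifolds \cite{Hor}, the Auslander--Buchsbaum formula, the Bochner--Martinelli formula and, as the earlier proofs do, Hironaka's theorem. We treat only Theorem~\ref{main}. The fine resolutions and the Serre duality that are also constructed in \cite{SK} are not reproved here.

\section{Preliminaries}

\subsection{Principal values}
Let $F(\lambda)$ be a form or current that is defined, on each compact set, for $\re\lambda\gg0$. The notation $F(\lambda)|_{\lambda=0}$ asserts that $F$ continues holomorphically to $\re\lambda>0$, and stands for its limit as $\lambda\downarrow0$. In one variable, $|t|^{2\lambda}t^{-b}$ continues as a distribution to $\re\lambda>-1/2$, and its value at $0$ is the principal value $[t^{-b}]$. The current $\debar[t^{-b}]$ maps $\psi\,dt$ to a constant times $\partial_t^{b-1}\psi(0)$ if $b\geq1$, and is zero if $b=0$.

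If $\gamma$ is a holomorphic tuple, we say that a current $T$ \emph{has no mass on} $\{\gamma=0\}$ if
\[
|\gamma|^{2\mu}T\big|_{\mu=0}=T.
\]
This property survives multiplication by smooth forms. A current supported in $\{\gamma=0\}$ has finite order locally, so it is annihilated by $|\gamma|^{2\mu}$ for $\re\mu\gg0$. Hence a current with no mass on $\{\gamma=0\}$ is determined by its restriction to $\{\gamma\neq0\}$.

\subsection{A lemma on residues}
Let $W$ be an analytic set of pure dimension $m$ in an open set with coordinates $x$. Fix finitely many holomorphic tuples in the ambient set, among them $h$ and $\gamma$, none of which vanishes identically on an irreducible component of $W$. Call a form \emph{admissible} if it lies in the algebra generated by the smooth forms and by $\bar w_j/|w|^2$ and $\debar(\bar w_j/|w|^2)$, where $w$ runs through the given tuples.

By Hironaka's theorem \cite{Hir,Wlo} there are a manifold $\tilde W$ and a proper modification $\Pi\colon\tilde W\to W$ such that $\tilde W$ is covered by coordinate polydiscs in which each $\Pi^*w$ is a monomial times a non-vanishing tuple. In such a polydisc every admissible form becomes a smooth form divided by a holomorphic monomial.

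\begin{lemma}\label{residue}
Let $a$ be an admissible form such that $\debar|h|^{2\lambda}\wedge a$ is locally integrable on $W$ for $\re\lambda\gg0$. Then the current $T=\debar|h|^{2\lambda}\wedge a\,|_{\lambda=0}$ exists. It has no mass on $\{\gamma=0\}$ provided that every irreducible analytic set $V\subset W\cap\{h=\gamma=0\}$ satisfies the following condition.
\begin{itemize}
\item[$(*)$] Near each point of $V$ outside some proper analytic subset, $a$ is a finite sum of products of a smooth form and an admissible form of antiholomorphic degree at most $\codim_WV-2$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\xi$ be a test form. Only the part of $a\wedge\xi$ of bidegree $(m,m-1)$ matters. Pull it back to $\tilde W$ and use a partition of unity. In a polydisc with coordinates $t$ we get a form $\psi/t^\beta$, where $\psi$ is a test form, and
\[
\Pi^*|h|^2=v|t^\alpha|^2,\qquad \Pi^*|\gamma|^2=v'|t^\nu|^2,
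\]
with $v,v'$ smooth and positive. We must continue $\int\debar(v^\lambda|t^\alpha|^{2\lambda})\wedge\psi/t^\beta$. Since the principal value of an integrable form is its integral, we may read $t_j^{-\beta_j}$ as $[t_j^{-\beta_j}]$ when $\alpha_j=0$. By Leibniz' rule we then have a sum of tensor products of the one-variable currents above, acting on test forms that are entire in $\lambda$. So the continuation exists. The term containing $\debar v^\lambda$ has a factor $\lambda$, and the value at $0$ is therefore
\[
\sum_{\alpha_i>0}T_i.\psi,\qquad T_i=\debar[t_i^{-\beta_i}]\otimes\bigotimes_{j\neq i}[t_j^{-\beta_j}].
\]
This proves that $T$ exists.

We claim that $T_i.\psi=0$ if also $\nu_i>0$. Let $\psi_i$ be the coefficient of the term of $\psi$ that does not contain $d\bar t_i$. It suffices to show that all derivatives $\partial_{t_i}^l\psi_i$, $l\geq0$, vanish on $\{t_i=0\}$, and by continuity we need only do so on a dense subset. The hyperplane $\{t_i=0\}$ lies in an irreducible component of the divisor $\{\Pi^*h=0\}$. The image $V$ of this component is an irreducible analytic subset of $\{h=\gamma=0\}$. We may thus work near a point of $\{t_i=0\}$ where the other $t_j$ are non-zero and over which $(*)$ holds.

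There $a\wedge\xi$ is a sum of admissible forms times smooth forms times $d\bar x_I$, with
\[
|I|\geq m-1-(\codim_WV-2)>\dim V.
\]
For such $I$ the holomorphic form $\Pi^*dx_I$ has zero pullback to $\{t_i=0\}$, so it lies in the ideal generated by $t_i$ and $dt_i$. Conjugating, we see that $t_i^L\psi_i$ is a smooth multiple of $\bar t_i$ for some $L$. Hence the Taylor series of $\psi_i$ in $(t_i,\bar t_i)$ contains no pure powers of $t_i$, which proves the claim.

Thus only terms with $\nu_i=0$ contribute to $T$. For these, replacing $\xi$ by $|\gamma|^{2\mu}\xi$ multiplies $\psi$ by $(v')^\mu$ and changes each factor $[t_j^{-\beta_j}]$, $j\neq i$, into $|t_j|^{2\mu\nu_j}t_j^{-\beta_j}$. The result continues to $\mu=0$, where its value is $T_i.\psi$.
\end{proof}

\section{Strongly holomorphic $p$-forms and an explicit residue current}\label{strong}

In this section and the next, $U\subset\C^N$ is a ball centered at $0$ and $X\neq\emptyset$ is the intersection of $U$ with an analytic subset of $\C^N$ of pure dimension $n$. We assume that $1\leq n<N$ and $0\leq p\leq n$, and put $\kappa=N-n$. Let $h=(h_j)$ be a finite tuple generating the ideal sheaf of $X$, and let $\gamma$ be the tuple of $\kappa\times\kappa$ minors of the Jacobian matrix $Dh$. Then $X_{sing}=X\cap\{\gamma=0\}$.

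\subsection{A free resolution}
Let $E_0=\Lambda^p(\C^N)^*$. Writing $\Phi=\sum\Phi_I\wedge d\zeta_I$, we identify $(p,q)$-forms with $E_0$-valued $(0,q)$-forms; this is compatible with $\debar$. Let $\J\subset\hol(E_0)$ be the sheaf of holomorphic $p$-forms whose pullback to $X_{reg}$ is zero. It is coherent, being the kernel of the map that sends a form to its products with all $dh_{j_1}\wedge\dots\wedge dh_{j_\kappa}$, taken modulo $(h)$. The quotient $\F=\hol(E_0)/\J$ is $\Om_X^p$, extended by zero. Theorem A, applied near $\overline U$, gives trivial bundles $E_k$ and an exact sequence
\[
\hol(E_{N+1})\xrightarrow{f_{N+1}}\cdots\xrightarrow{f_2}\hol(E_1)\xrightarrow{f_1}\hol(E_0)\to\F\to0.
\]
We write $f$ for any of the $f_k$, with $f=0$ on $E_0$. Let $Z_k$ be the set where the rank of $f_k$ is less than its generic rank. The next lemma is standard, cf.\ \cite[Corollary~20.14]{Eis}.

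\begin{lemma}\label{ranks}
We have $Z_{k+1}\subset Z_k$. If $k>\kappa$, then $Z_k\subset X_{sing}$ and $\codim Z_k\geq k+1$.
\end{lemma}

\begin{proof}
A prime $\pp\subset\hol_x$ contains all minors of $f_k$ whose size is the generic rank exactly when $(\operatorname{coker}f_k)_\pp$ is not free, that is, when the projective dimension $\pd\F_\pp$ is at least $k$. In particular $Z_k=\{x;\ \pd\F_x\geq k\}$. The inclusions follow, since $\F$ is zero outside $X$ and locally free over $\hol_X$ on $X_{reg}$.

Let $k>\kappa$ and let $\pp$ have height at most $k$, with $\F_\pp\neq0$. We must show that $\pd\F_\pp<k$. The Auslander--Buchsbaum formula \cite[Theorem~19.9]{Eis} says that $\pd\F_\pp=\operatorname{height}\pp-\operatorname{depth}\F_\pp$. This is enough if the height is at most $\kappa$. Otherwise, by prime avoidance, $\pp$ contains a function that vanishes identically on no branch of $X$ at $x$. Such a function is not a zero divisor on $\F_x$, so the depth is positive.
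\end{proof}

Each $h_j$ annihilates $\F$. Hence there are holomorphic matrices $s_j\colon E_k\to E_{k+1}$, $0\leq k\leq N$, such that
\begin{equation}\label{homotopy}
fs_j+s_jf=h_j.
\end{equation}
Indeed, $h_j$ maps $\hol(E_0)$ into $\J$, and inductively $h_j-s_jf_k$ maps $\hol(E_k)$ into $\ker f_k$; in each case Theorem B provides a lifting through the next map. Put
\[
\sigma=\frac{1}{|h|^2}\sum_j\bar h_js_j,\qquad\theta=\sum_js_j\,d\bar h_j.
\]
Matrices of forms are multiplied in the ordinary way, without extra signs. Outside $X$ we have $f\sigma+\sigma f=1$, and so $f\,\debar\sigma=-(\debar\sigma)f$.

For $k>\kappa$ we also need a generalized inverse of $f_k$. Let $M=(M_i)$ be the tuple of those minors of $f_k$ whose size is the generic rank. By Cramer's rule $f_kC_if_k=M_if_k$, where $C_i$ is the adjugate of the corresponding submatrix, padded with zeros. Thus $\tau_k=\sum\bar M_iC_i/|M|^2$ is smooth outside $Z_k$ and $f_k\tau_kf_k=f_k$. For $\kappa\leq k\leq N$ the matrix $Q_k=1-f_{k+1}\tau_{k+1}$ then satisfies
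\[
Q_k^2=Q_k,\qquad Q_kf_{k+1}=0,\qquad f_kQ_k=f_k.
\]
For $\kappa<k\leq N$ put $A_k=-Q_k\debar\tau_k$, which is smooth outside $Z_k$. Outside $X$ we define $(0,k-1)$-forms $u_k$ with values in $\operatorname{Hom}(E_0,E_k)$ by
\[
u_k=\begin{cases}
\sigma(\debar\sigma)^{k-1}, & 1\leq k<\kappa,\\
Q_\kappa\,\sigma(\debar\sigma)^{\kappa-1}, & k=\kappa,\\
A_ku_{k-1}, & \kappa<k\leq N.
\end{cases}
\]
They are admissible with respect to $h$ and the tuples $M$.

\begin{lemma}\label{uforms}
\emph{(i)} We have $f_1u_1=1$ and $f_{k+1}u_{k+1}=\debar u_k$ for $1\leq k<N$.

\emph{(ii)} Let $c>\kappa$. Outside an analytic set of codimension greater than $c$, each $u_k$ is a smooth form times some $u_j$ of antiholomorphic degree at most $c-2$.
\end{lemma}

\begin{proof}
On $E_0$ we have $f\sigma(\debar\sigma)^k=(1-\sigma f)(\debar\sigma)^k=(\debar\sigma)^k$. Since $f_\kappa Q_\kappa=f_\kappa$, this gives (i) up to the formula for $f_\kappa u_\kappa$. Assume that the formula for $f_ku_k$ holds for some $k\geq\kappa$. Applying $\debar$ gives $f_k\debar u_k=0$. Hence $\debar u_k=f_{k+1}\sigma\debar u_k$, which is annihilated by $Q_k$. As $u_k=Q_ku_k$, we get
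\[
\debar u_k=(\debar Q_k)u_k=-f_{k+1}(\debar\tau_{k+1})u_k=f_{k+1}u_{k+1}.
\]
In (ii) take $j=k$ if $k<c$. Otherwise $u_k=A_k\cdots A_c\,u_{c-1}$, and Lemma~\ref{ranks} applies to $Z_c$.
\end{proof}

\subsection{The residue current}
Put
\[
R_0^\lambda=1-|h|^{2\lambda},\qquad R_k^\lambda=-u_k\wedge\debar|h|^{2\lambda},\quad1\leq k\leq N.
\]
The tuples $M$ vanish only on $X$, so by the Nullstellensatz each $|M|$ locally dominates a power of $|h|$. Hence the $R_k^\lambda$ are of class $C^1$ on any given compact subset of $U$ when $\re\lambda\gg0$. By Lemma~\ref{uforms}~(i), and for degree reasons,
\begin{equation}\label{closed}
f_{k+1}R^\lambda_{k+1}=\debar R_k^\lambda,\quad0\leq k<N,\qquad\debar R_N^\lambda=0.
\end{equation}
Let $dS$ be the surface measure of $X$, regarded as a distribution in $U$. At points of $X_{reg}$ put $\rho_k=0$ for $k<\kappa$, and
\begin{equation}\label{rho}
\rho_k=\frac{(-\pi)^\kappa}{\kappa!}\,A_k\cdots A_{\kappa+1}\,Q_\kappa\,\frac{\theta^\kappa}{|\gamma|^2},\qquad\kappa\leq k\leq N,
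\end{equation}
where no factor $A_j$ occurs if $k=\kappa$.

\begin{proposition}\label{Rprop}
The currents $R_k=R_k^\lambda|_{\lambda=0}$ exist and have the following properties.
\begin{itemize}
\item[(i)] $R_k=\rho_k\,dS$ outside $X_{sing}$, and $R_k=|\gamma|^{2\mu}\rho_k\,dS\,|_{\mu=0}$ in $U$.
\item[(ii)] Let $\Phi$ be a smooth $(p,q)$-form in $U$. The value of $\rho_k\wedge\Phi$ at $x\in X_{reg}$ depends only on the restriction of $\Phi(x)$ to $T_xX$. In particular $R_k\wedge\Phi=0$ if the pullback of $\Phi$ to $X_{reg}$ vanishes.
\end{itemize}
\end{proposition}

\begin{proof}
Clearly $R_0=0$. For $k\geq1$ apply Lemma~\ref{residue} with $W=U$ and $a=u_k$. An irreducible $V\subset X_{sing}$ has codimension $c>\kappa$, so $(*)$ holds by Lemma~\ref{uforms}~(ii). Thus $R_k$ exists and has no mass on $\{\gamma=0\}$.

Next we work near a point of $X_{reg}$, where $Q_\kappa$ and the $A_k$ are smooth. Since $\debar|h|^2\wedge\debar|h|^2=0$,
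\begin{equation}\label{head}
\sigma(\debar\sigma)^{k-1}\wedge\debar|h|^{2\lambda}
=\lambda|h|^{2\lambda-2k-2}\sum_{j,l}h_l\bar h_j\,s_j\theta^{k-1}\wedge d\bar h_l.
\end{equation}
Write $\zeta=x+\nu$ with $x\in X$ and $\nu\perp T_xX$. Then $h(\zeta)=y+O(|y|^2)$, where $y=Dh(x)\nu$. The map $\nu\mapsto y$ is an isomorphism onto the $\kappa$-dimensional range $Y_x$ of $Dh(x)$, and by the Cauchy--Binet formula it multiplies volumes by $|\gamma(x)|^2$. For $k\leq\kappa$ the form \eqref{head} is therefore locally integrable, and holomorphic in $\lambda$, when $\re\lambda>0$. Any term that is $O(\lambda|y|^{2\lambda-2\kappa+1})$ tends to $0$ in $L^1_{loc}$ as $\lambda\downarrow0$. This disposes of the case $k<\kappa$, and of the error terms when $k=\kappa$.

Let $(L_{lj})$ be the matrix of the orthogonal projection onto $Y_x$. Polar coordinates give
\[
\int_{y\in Y_x,\ |y|<\epsilon}\lambda|y|^{2\lambda-2\kappa-2}y_l\bar y_j\,dV(y)=\epsilon^{2\lambda}\frac{\pi^\kappa}{\kappa!}L_{lj}.
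\]
Hence $\lambda|h|^{2\lambda-2\kappa-2}h_l\bar h_j$ tends to $(\pi^\kappa/\kappa!)L_{lj}|\gamma|^{-2}dS$. Since $dh$ takes values in $Y_x$ at $x$, we have $\sum_lL_{lj}\,d\bar h_l=d\bar h_j$ there. Moreover $\sum_js_j\theta^{\kappa-1}\wedge d\bar h_j=(-1)^{\kappa-1}\theta^\kappa$. It follows that $R_\kappa=\rho_\kappa\,dS$. The case $k>\kappa$ follows from $R_k^\lambda=A_kR_{k-1}^\lambda$.

On $X$ the tuples $M$ vanish only where $\gamma$ does, so $|\gamma|^{2\mu}\rho_k$ is locally bounded on $X$ for $\re\mu\gg0$, again by the Nullstellensatz. For such $\mu$ the difference $|\gamma|^{2\mu}R_k-|\gamma|^{2\mu}\rho_k\,dS$ is supported in $\{\gamma=0\}$, and so it vanishes once $\re\mu$ is increased further. This proves (i).

For (ii), the kernel of restriction to $T_xX$ is spanned by multiples of the $d\bar h_j$ and by forms with values in the range of $f_1(x)$, since $dh_j\wedge d\zeta_I\in\J$. At $x$ the $d\bar h_j$ span a space of dimension $\kappa$, so $\theta^\kappa\wedge d\bar h_j=0$. By \eqref{homotopy}, $f$ and $\theta$ anticommute at $x$, so
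\[
Q_\kappa\theta^\kappa f_1=\pm Q_\kappa f_{\kappa+1}\theta^\kappa=0.
\]
The last assertion now follows from (i).
\end{proof}

\section{Integral operators on an analytic subset}

Let $\B\Subset U$ be a ball centered at $0$ and put $X'=X\cap\B$. For $(\zeta,z)\in U\times\B$ let $\eta=\zeta-z$. We use forms in the differentials $d\zeta_j$, $d\bar\zeta_j$, $d\bar z_j$, and a double subscript selects a bidegree. Following \cite{A1}, let $\delta$ be interior multiplication by $2\pi i\sum\eta_j\,\partial/\partial\zeta_j$ and let $\nabla=\delta-\debar$, where $\debar$ acts in both variables.

\subsection{An approximate Koppelman formula}
For a $(1,0)$-form $v$ with $\delta v=1$, put $\langle v\rangle=\sum_{\ell=1}^Nv\wedge(\debar v)^{\ell-1}$. Then $\nabla\langle v\rangle=1$. Choose $\chi\in C_c^\infty(U)$ equal to $1$ near $\overline\B$, and let
\[
B=\Big\langle\frac{\sum\bar\eta_j\,d\zeta_j}{2\pi i|\eta|^2}\Big\rangle,\qquad
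g=\chi(\zeta)-\debar\chi(\zeta)\wedge\Big\langle\frac{\sum\bar\zeta_j\,d\zeta_j}{2\pi i\sum\bar\zeta_j\eta_j}\Big\rangle.
\]
The form $g$ is smooth and $\nabla$-closed. It has compact support in $\zeta$, is holomorphic in $z$, and contains no $d\bar z_j$. The coefficients of $B_{\ell,\ell-1}$ are linear combinations of the functions $\bar\eta_j/|\eta|^{2\ell}$. The Bochner--Martinelli formula, in the version given in \cite{A1}, reads
\begin{equation}\label{BM}
\nabla B=1-[\Delta].
\end{equation}
Here $[\Delta]$ is the part of degree $N$ in $d\zeta$ of the current of integration over the diagonal $\Delta$. In the coordinates $(\eta,z)$ the coefficients in \eqref{BM} depend on $\eta$ alone, so the equation persists when $z$ is restricted to a submanifold.

Our kernels take values in $E_0$, which we now read as $(p,0)$-forms in $z$, written to the right. We write $\equiv$ for equality after pulling back the variable $z$, including these values, to $X'_{reg}$. For example $f_1(z)\equiv0$.

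Let $m_t(\zeta)=z+t(\zeta-z)$. For a holomorphic form $a$ in $\zeta\in U$, with $z$ as a parameter, put
\[
Ia=\frac1{2\pi i}\int_0^1m_t^*(\partial_\zeta a)\,\frac{dt}t.
\]
Cartan's formula for the Lie derivative gives $\delta Ia+I\delta a=a-m_0^*a$. Define holomorphic $(k,0)$-forms $H_k$ with values in $\operatorname{Hom}(E_k,E_0)$ by $H_0=1$ and $H_{k+1}=(-1)^kI(H_kf_{k+1})$, where $f_k=f_k(\zeta)$. These Hefer forms satisfy
\begin{equation}\label{hefer}
\delta H_{k+1}\equiv(-1)^kH_kf_{k+1},\qquad0\leq k<N.
\end{equation}
Indeed, $\delta H_1=f_1(\zeta)-f_1(z)$. For $k\geq1$ we have $\delta(H_kf_{k+1})\equiv\pm H_{k-1}f_kf_{k+1}=0$ by induction, and $I$ respects $\equiv$ because it acts only in $\zeta$.

Now put
\[
G^\lambda=\sum_{k=0}^NH_k\wedge R_k^\lambda(\zeta),\qquad
k^\lambda=(G^\lambda\wedge g\wedge B)_{N,N-1},\qquad
p^\lambda=(G^\lambda\wedge g)_{N,N}.
\]
For a smooth $(p,q)$-form $\Phi$ in $U$, viewed as an $E_0$-valued $(0,q)$-form, let
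\[
\K^\lambda\Phi=\int_\zeta k^\lambda\wedge\Phi(\zeta),\qquad\Proj^\lambda\Phi=\int_\zeta p^\lambda\wedge\Phi(\zeta).
\]
These forms have bidegrees $(p,q-1)$ and $(p,q)$. In particular $\K^\lambda\Phi=0$ if $q=0$. Since $p^\lambda$ contains no $d\bar z_j$, we have $\Proj^\lambda\Phi=0$ if $q\geq1$.

\begin{lemma}\label{approx}
Let $\varphi$ be the pullback of $\Phi$ to $X$. If $\re\lambda\gg0$, then
\begin{equation}\label{kopp}
\varphi=\debar\K^\lambda\Phi+\K^\lambda(\debar\Phi)+\Proj^\lambda\Phi
\end{equation}
as currents on all of $X'$.
\end{lemma}

\begin{proof}
By \eqref{closed} and \eqref{hefer},
\[
\delta(H_{k+1}\wedge R^\lambda_{k+1})\equiv(-1)^kH_k\wedge\debar R_k^\lambda=\debar(H_k\wedge R_k^\lambda),
\]
and so $\nabla G^\lambda\equiv0$. The $(0,0)$-part of $G^\lambda\wedge g$ is $(1-|h|^{2\lambda})\chi$, which is $1$ for $\zeta\in X'$. Hence \eqref{BM} gives $\nabla(G^\lambda\wedge g\wedge B)\equiv G^\lambda\wedge g-[\Delta]$. In bidegree $(N,N)$ this says that $\debar k^\lambda\equiv[\Delta]-p^\lambda$. Multiplying by $\Phi(\zeta)$ and integrating in $\zeta$, we get \eqref{kopp} on $X'_{reg}$.

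The substitution $\zeta=z+\eta$ shows that $\K^\lambda\Phi$ and $\K^\lambda(\debar\Phi)$ are of class $C^1$ in $\B$, and so is $\Proj^\lambda\Phi$. By Lelong's theorem, Stokes' formula holds on $X'$ for ambient $C^1$ forms with compact support. Thus \eqref{kopp} holds as currents on $X'$.
\end{proof}

\subsection{The limit kernel}

\begin{lemma}\label{limit}
The current $k^0=k^\lambda|_{\lambda=0}$ exists on $U\times X'$. It has no mass on $\{\Gamma=0\}$ if $\Gamma$ is a holomorphic tuple on $U\times\B$ that vanishes identically on no irreducible component of $X\times X'$.
\end{lemma}

\begin{proof}
We have
\[
k^\lambda=(1-|h|^{2\lambda})(g\wedge B)_{N,N-1}+\debar|h|^{2\lambda}\wedge a,\qquad
a=\sum_{k\geq1}\pm(H_k\wedge u_k\wedge g\wedge B)_{N,N-2}.
\]
Since $B$ is locally integrable on $W=U\times X'$, the first term is holomorphic for $\re\lambda>0$ and tends to $0$ by dominated convergence. To the second we apply Lemma~\ref{residue} on $W$, with the tuples $h(\zeta)$, $M(\zeta)$, $\eta$ and $\Gamma$, the last in the role of $\gamma$.

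Let $V\subset(X\times X')\cap\{\Gamma=0\}$ be irreducible. Then $c=\codim_WV>\kappa$. If $V\subset\Delta$, then $\dim V\leq n$ and $c\geq N$, so $(*)$ holds because $a$ itself has antiholomorphic degree $N-2$. If $V\not\subset\Delta$, then $B$ is smooth near $V\setminus\Delta$, and $(*)$ follows from Lemma~\ref{uforms}~(ii).
\end{proof}

Outside $\Delta$ the form $B$ is smooth, and so
\begin{equation}\label{offdiag}
k^0=\sum_k(H_k\wedge R_k\wedge g\wedge B)_{N,N-1}\qquad\text{on }(U\times X')\setminus\Delta.
\end{equation}

We can now write down the intrinsic kernels. For $\zeta\in X_{reg}$ and $z\in X'_{reg}$ with $\zeta\neq z$, take the part of full degree in $\zeta$ of
\[
\sum_{k\geq\kappa}(H_k\wedge\rho_k\wedge g\wedge B)_{N,N-1}\wedge\Phi(\zeta),
\]
and replace the volume form of $\C^N_\zeta$ by that of $X$. By Proposition~\ref{Rprop}~(ii) the result is a linear function of $\varphi(\zeta)$. It is therefore the part of full degree in $\zeta$ of $\mathbf k(\zeta,z)\wedge\varphi(\zeta)$, for a form $\mathbf k$ on $(X_{reg}\times X'_{reg})\setminus\Delta$ that does not depend on $\varphi$. In the same way $\sum(H_k\wedge\rho_k\wedge g)_{N,N}$ gives a smooth form $\mathbf p$ on $X_{reg}\times X'_{reg}$.

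Since $H_k$ has degree $k\geq\kappa$ in $d\zeta$, only the $B_{\ell,\ell-1}$ with $\ell\leq n$ occur in $\mathbf k$. Hence its coefficients are sums of terms
\begin{equation}\label{size}
(\text{smooth function on }X_{reg}\times X'_{reg})\cdot\frac{\bar\eta_j}{|\eta|^{2\ell}},\qquad\ell\leq n.
\end{equation}
In particular $\mathbf k$ is locally integrable on $X_{reg}\times X'_{reg}$. The operators of Theorem~\ref{main} are the principal value integrals
\begin{equation}\label{KP}
\begin{aligned}
\K\varphi(z)&=\int_X|\gamma(\zeta)|^{2\mu}\,\mathbf k(\zeta,z)\wedge\varphi(\zeta)\Big|_{\mu=0},\\
\Proj\varphi(z)&=\int_X|\gamma(\zeta)|^{2\mu}\,\mathbf p(\zeta,z)\wedge\varphi(\zeta)\Big|_{\mu=0},
\end{aligned}
\qquad z\in X'_{reg}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{main}]
The cases $n=0$ and $p>n$ are trivial. Since $D$ is Stein, it embeds as a closed submanifold of an affine space of dimension greater than $n$, and $D'$ is then contained in a ball. The forms and currents on $X$ are unaffected. So we may assume that $D=\C^N$, $N>n$ and $D'=\B$, and use the construction above. By a partition of unity, each $\varphi\in\E^{p,q}(X)$ is the pullback of a smooth form $\Phi$ in $U$.

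\emph{The formula.} By Lemma~\ref{limit}, the current $\K^0\Phi=\K^\lambda\Phi|_{\lambda=0}$ exists on $X'$. It is the direct image of $k^0\wedge\Phi$; recall that $g$ has compact support in $\zeta$. The form $\Proj^0\Phi=\Proj^\lambda\Phi|_{\lambda=0}$ is obtained by letting the $R_k$ act on test forms that depend holomorphically on $z$. Hence it is a holomorphic $p$-form in $\B$ if $q=0$, and it is zero if $q\geq1$. Continuing \eqref{kopp} to $\lambda=0$, we get
\begin{equation}\label{final}
\varphi=\debar\K^0\Phi+\K^0(\debar\Phi)+\Proj^0\Phi
\end{equation}
as currents on all of $X'$.

\emph{Independence of the extension.} Suppose that $\varphi=0$. Then $R_k\wedge\Phi=0$ by Proposition~\ref{Rprop}~(ii), so $\Proj^0\Phi=0$, and $k^0\wedge\Phi$ vanishes outside $\Delta$ by \eqref{offdiag}. By Lemma~\ref{limit} with $\Gamma=\eta$ it has no mass on $\Delta$. Thus $k^0\wedge\Phi=0$ and $\K^0\Phi=0$. So each term of \eqref{final} depends only on $\varphi$.

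\emph{The integral representation.} Proposition~\ref{Rprop}~(i) shows that $\Proj^0\Phi$ is an extension of the form $\Proj\varphi$ in \eqref{KP}. It remains to prove that $\K^0\Phi$ is smooth on $X'_{reg}$ and equals $\K\varphi$ there. Fix $z_0\in X'_{reg}$. By linearity it is enough to treat two cases near $z_0$.

If $\Phi$ vanishes near $z_0$, then by \eqref{offdiag} we obtain $\K^0\Phi$ by letting the $R_k$ act on test forms that depend smoothly on $z$. So it is smooth near $z_0$, and it is given by \eqref{KP} in view of Proposition~\ref{Rprop}~(i).

If $\Phi$ is supported in a small neighborhood of $z_0$, then for $z$ near $z_0$ the current $k^0\wedge\Phi$ is given by integration of $\mathbf k\wedge\varphi$ over $X\times X'$. Indeed, the two currents agree outside $\Delta$, and neither has mass on $\Delta$, the second because $\mathbf k$ is integrable. Thus $\K^0\Phi=\int_X\mathbf k\wedge\varphi=\K\varphi$. In local coordinates on $X$, let $z$ correspond to $x$ and $\zeta$ to $x+t$, where $t\in\C^n$. Then $\eta=\Theta(x,t)t$ with $\Theta$ holomorphic and $\Theta(x,0)$ injective. Consequently every $x$-derivative of a term \eqref{size} is $O(|t|^{1-2n})$. We may therefore differentiate under the integral sign, and $\K\varphi$ is smooth near $z_0$.

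Hence $\K^0\Phi$ is a current extension of $\K\varphi$, and \eqref{final} gives both formulas of the theorem. Finally, Lemma~\ref{limit} with $\Gamma=\gamma(z)$ shows that this extension has no mass on $X'_{sing}$, so it is the principal value of $\K\varphi$. With $\Gamma=\gamma(\zeta)\otimes\gamma(z)$ the lemma shows likewise that the kernel has no mass on the singular locus of $X\times X'$.
\end{proof}

\end{document}
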